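\documentclass{amsart}

\usepackage{amsmath,amssymb,microtype}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{Torsion Beyond The CM Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Pollack proved that a CM elliptic curve over a number field of degree $d \geq 3$ has $O(d \log \log d)$ rational torsion points. We prove this bound for every elliptic curve, unless its $j$-invariant has more than $d$ poles of order at least $\sqrt{d}$, or the curve and its torsion points descend to a field of root discriminant below $d^{1/\log\log d}$. For non-CM curves with integral $j$-invariant, the bound improves to $O(d)$ once this root discriminant exceeds a fixed power of $d$.
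\end{abstract}

\maketitle
\noindent
We write $\rd(L) = |\Delta_L|^{1/[L:\Q]}$ for the root discriminant of a number field $L$, and $h$ for the absolute logarithmic Weil height. Implied constants are absolute and effective unless subscripts say otherwise.

\section{Introduction}
\noindent
For an elliptic curve $E$ over a number field $F$, let $F_0 \subset F$ be the field of moduli of $E$ with all the points of $E(F)[\tors]$ marked. If $E(F)[\tors]$ has exponent at least $5$, this is the smallest field to which $E$ and these points descend. Our main result is the following.

\begin{thm}
\label{MAIN}
For a suitable absolute and effective $C$, every elliptic curve $E$ over a number field $F$ of degree $d \geq 3$ satisfies
\[ \# E(F)[\tors] \leq C d \log \log d, \]
except possibly when $E$ has no complex multiplication (CM) and either
\begin{enumerate}
\item[(i)] $\ord_{\pp} j(E) \leq -\sqrt{d}$ for more than $d$ primes $\pp$ of $F$, or
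\item[(ii)] $\rd(F_0) < d^{1/\log\log d}$.
\end{enumerate}
\end{thm}
\noindent
Case (i) cannot occur if $j(E)$ is integral, if $E$ has at most $d$ primes of bad reduction, or if $h(j(E)) \leq \sqrt{d} \log 2$. For large $d$, case (ii) is far from the situation in ray class fields, where CM torsion is found: there the root discriminant grows like a power of the degree.

The two closest earlier results are these. Let $T_{\mathrm{CM}}(d)$ denote the largest value of $\#E(F)[\tors]$ for CM curves in degree $d$.

\begin{thm}[Clark--Pollack \cite{CP15,CP17}]
\label{CP}
We have $T_{\mathrm{CM}}(d) \ll d \log\log d$ for $d \geq 3$, and
\[ \limsup_{d \to \infty} \frac{T_{\mathrm{CM}}(d)}{d \log\log d} = \frac{e^{\gamma}\pi}{\sqrt{3}}. \]
\end{thm}

\begin{thm}[Hindry--Silverman \cite{HS99}]
\label{HS}
If $[F:\Q] = d \geq 2$ and $j(E) \in \OO_F$, then $\#E(F)[\tors] \leq 1977408\, d \log d$.
\end{thm}
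\noindent
We take the CM case of Theorem \ref{MAIN} from Theorem \ref{CP}. What is new is the case without CM, where to our knowledge the order $d \log d$ in Theorem \ref{HS} had not been lowered. For integral $j$-invariants we prove more.

\begin{thm}
\label{LINEAR}
There is an absolute, effective $C$ with the following property. If $[F:\Q] = d \geq 3$, if $E_{/F}$ has no CM and $j(E) \in \OO_F$, and if $\log \rd(F_0) \geq C(\log\log d)^3$, then
\[ \#E(F)[\tors] \leq C d \left(1 + \frac{\log d}{\log \rd(F_0)}\right). \]
\end{thm}
\noindent
Over many fields $F$ no discriminant hypothesis is needed.

\begin{cor}
\label{ABELIAN}
Fix a number field $K$ and $\epsilon > 0$. Let $F$ have degree $d \geq 3$ and contain an abelian extension $L/K$ with $[L:K] \geq d^{\epsilon}$. Let $E_{/F}$ be an elliptic curve.
\begin{enumerate}
\item[(a)] If \textup{(i)} fails, then $\#E(F)[\tors] \ll_{K,\epsilon} d \log\log d$.
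\item[(b)] If $E$ has no CM and $j(E) \in \OO_F$, then $\#E(F)[\tors] \ll_{K,\epsilon} d$.
\end{enumerate}
\end{cor}
\noindent
The limit superior in Theorem \ref{CP} is reached along ray class fields of $\Q(\sqrt{-3})$. So among \emph{all} curves with integral $j$-invariant over abelian extensions of $\Q(\sqrt{-3})$, the constant is still $e^{\gamma}\pi/\sqrt{3}$, and only CM curves have superlinear torsion. By the Weil pairing, (b) also shows that a non-CM curve with integral $j$-invariant acquires full $N$-torsion only in degree $\gg N^2$.

Clark, Cook and Stankewicz conjecture the bound $O(d \log\log d)$ for all elliptic curves \cite[Conjecture 1]{CCS13}. We fall short of this: we have not been able to remove either (i) or (ii).

Here is the method. A torsion subgroup of order $n$ gives a closed point $x$ on a modular curve, with residue field $F_0$. Adjunction shows that the N\'eron--Tate height of $x$, divided by $\deg x$, is at most about $\log n - \log \rd(F_0)$. Kato's theorem and the Eichler--Shimura congruence show that it is at least about $\log n$. The main terms cancel and leave a bound for $\rd(F_0)$.

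Several ingredients have earlier sources. The generating series of height pairings is that of Gross and Zagier \cite{GZ86}. Bounding heights from below by Frobenius congruences is an idea of Dobrowolski \cite{Do79}. Rank zero theorems were applied to torsion in arbitrary degree by Merel \cite{Me96}, and Parent \cite{Pa18} compares N\'eron--Tate heights with $j$-heights on $X_0(p)$. Finally, \S\ref{sec:runge} is a form of Runge's method, which Bilu and Parent \cite{BP11} developed for modular curves.

\section{Proof of the Main Theorem}
\noindent
The letter $C$ denotes absolute effective constants, not always the same. Until \S\ref{sec:end} we fix positive integers $a \mid N$ with $N \geq 5$, and we put
\[ G = \Z/a\Z \times \Z/N\Z, \qquad n = aN, \qquad \xi = e^{-\pi/n}. \]

\subsection{Hecke Translates and a Vanishing $L$-Value}

Let $X_{/\Q}$ be the smooth compactification of the fine moduli space of pairs $(E,\iota)$ with $\iota\colon G \hookrightarrow E$. It is connected, with constant field $\Q(\zeta_a)$. The map $j\colon X \to \PP^1_{\Q}$ has degree
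\begin{equation}
\label{MU}
\mu = \tfrac12 a \varphi(a) N^2 \prod_{p \mid N}(1-p^{-2}) \asymp n^2 \varphi(a)/a.
\end{equation}
For a closed point $y$ put $\deg y = [\Q(y):\Q]$ and $h(y) = h(j(y))$, where $h(\infty) = 0$.

The Hecke correspondence $T_m$ sends $(E,\iota)$ to $\sum_H (E/H, \iota \bmod H)$, the sum being over subgroups $H$ of order $m$ with $H \cap \iota(G) = 0$. Its degree is at most the divisor sum $\sigma(m)$, and $T_m = 0$ if $(m,a) > 1$.

Let $J = \operatorname{Pic}^0(X/\Q)$. To a divisor $D$ on $X$ attach the class $[D] \in J(\Q) \otimes \Q$ of $D - \frac{\deg D}{\mu} j^*\infty$. By the Manin--Drinfeld theorem, $[c] = 0$ for every cusp $c$, and hence $[T_m D] = T_m[D]$. Let $\langle D, D' \rangle$ be the N\'eron--Tate pairing of $[D]$ and $[D']$, taken relative to the constant field $\Q(\zeta_a)$.

\begin{thm}
\label{RELATION}
Let $x$ be a closed point of $X$, let $\alpha_m = \langle x, T_m x \rangle$, and suppose that $\beta_m \geq \max(\alpha_m,0)$ for all $m \geq 1$. Then
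\[ \sum_{m} \frac{\alpha_m}{m}\, \xi^m \geq -\frac{1}{n} \sum_{m} \beta_m \xi^m. \]
\end{thm}

\begin{proof}
\textbf{Step 1}: We show that $\Phi(z) = \sum \alpha_m e^{2\pi i m z}$ lies in $S_2(\Gamma_1(n))$ and that $L(\Phi,1) = 0$.

Put $\Gamma = \Gamma_1(N) \cap \Gamma_0(n)$. The components of $X(\C)$ are compactified copies of $\Gamma \backslash \mathbb{H}$, indexed by $u \in (\Z/a\Z)^{\times}$, via
\[ z \mapsto \big(\C/(\Z + \Z az),\ uz,\ 1/N\big). \]
For $(m,a) = 1$, $T_m$ maps the copy $u$ to the copy $mu$ by the classical Hecke correspondence $T_m^{\mathrm{cl}}$. So $\Omega = H^0(X_{\C},\Omega^1)$ is a sum of copies $\Omega_{\chi}$ of $S_2(\Gamma)$, one for each Dirichlet character $\chi$ modulo $a$, and for every $m$ the operator $T_m$ acts on $\Omega_{\chi}$ as $\chi(m) T_m^{\mathrm{cl}}$.

The commutative algebra $\mathbb{T} \subset \operatorname{End}(J) \otimes \C$ generated by the $T_m$ acts faithfully on $\Omega$. The $T_m$ with $(m,N) = 1$ generate a semisimple subalgebra, with one idempotent $e_{\lambda}$ for each system of eigenvalues $\lambda$. Accordingly $\Phi = \sum \Phi_{\lambda}$, where $\Phi_{\lambda}$ has coefficients $\langle x, e_{\lambda} T_m x \rangle$.

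The functionals $T \mapsto a_1(T\psi)$, for $\psi \in e_{\lambda}\Omega_{\chi}$ and varying $\chi$, span the dual of $e_{\lambda}\mathbb{T}$, because $a_k(T\psi) = a_1(T T_k^{\mathrm{cl}} \psi)$. Hence $\Phi_{\lambda}$ is a sum of twists $\sum \chi(m) a_m(\psi) e^{2\pi i m z}$. These lie in $S_2(\Gamma)$, since translation by $1/a$ normalizes $\Gamma$, and they have eigenvalue $\lambda(T_m)$ under $T_m^{\mathrm{cl}}$ when $(m,N)=1$. Thus $\Phi_{\lambda}$ is a linear combination of forms $f(tz)$, where $f$ is the newform with these eigenvalues. So $L(\Phi_{\lambda},1)$ is a multiple of $L(f,1)$.

Suppose $\Phi_{\lambda} \neq 0$. Then the factor $J_{\lambda}$ of $J$ cut out by the conjugates of $\lambda$ has positive rank over $\Q$. For $p \nmid N$ we have the Eichler--Shimura congruence
\begin{equation}
\label{ES}
T_p \equiv \mathrm{Fr}_* + \langle p \rangle \mathrm{Fr}^* \pmod p, \qquad \text{where } \langle p \rangle (E,\iota) = (E,p\iota).
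\end{equation}
Since $p\langle p \rangle = T_p^2 - T_{p^2}$, Frobenius satisfies the Hecke polynomial of $f$ on the $\lambda$-part of the Tate module. By \cite{BLR91} this part is a sum of copies of the Galois representation of $f$. By Faltings' isogeny theorem, $J_{\lambda}$ is therefore isogenous to a power of the abelian variety $A_f$ attached to $f$. Kato proved that $L(A_f,1) \neq 0$ implies that $A_f(\Q)$ is finite \cite[Corollary 14.3]{Ka04}, and Shimura proved that the values $L(f',1)$, for $f'$ conjugate to $f$, vanish simultaneously \cite{Sh77}. Hence $L(f,1) = 0$.

\vskip 2pt
\noindent\textbf{Step 2}: Put $A = \sum |\alpha_m| \xi^m$ and $B = \sum \beta_m \xi^m$. The function $\Psi(z) = z^{-2}\Phi(-1/(nz))$ also lies in $S_2(\Gamma_1(n))$. If $\operatorname{Im} z = 1$ and $|\operatorname{Re} z| \leq \frac12$, then $\operatorname{Im}(-1/(nz)) \geq 1/(2n)$, so $|\Psi(z)| \leq A$. The Schwarz lemma in the variable $e^{2\pi i z}$ now gives
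\begin{equation}
\label{SCHWARZ}
|\Phi(i/(nt))| \leq t^2 e^{-2\pi(t-1)} A \qquad (t \geq 1).
\end{equation}
As $|\alpha_m| \leq 2\beta_m - \alpha_m$, we have $A \leq 2B - \Phi(i/(2n)) \leq 2B + 4e^{-2\pi}A$, so $A \leq 3B$. By Step 1,
\[ 0 = 2\pi \int_0^{\infty} \Phi(iy)\,dy = \sum_m \frac{\alpha_m}{m}\,\xi^m + 2\pi \int_0^{1/(2n)} \Phi(iy)\,dy. \]
By \eqref{SCHWARZ}, the last term has absolute value at most $e^{-2\pi}A/n \leq B/n$.
\end{proof}

\subsection{Intersection Numbers on the Modular Curve}

Normalize $dd^c$ by $dd^c \log|t| = \delta_0$, and let $\nu = dd^c \frac12 \log(1+|t|^2)$, a probability measure on $\PP^1(\C)$. On each component of $X(\C)$ the map $j$ has degree $\mu_0 = \mu/\varphi(a) \gg N^2$. There we have a symmetric Green function $g$, defined by
\[ dd^c g(y,\cdot) = \mu_0^{-1} j^*\nu - \delta_y, \qquad \int g(y,\cdot)\, j^*\nu = 0. \]
For points on different components put $g = 0$. The next lemma rests on a spectral gap; compare \cite{JK06}.

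\begin{lemma}
\label{GREEN}
\textup{(a)} We have $g(y,z) \geq -C \mu_0^{-1} \log n$ for all $y \neq z$.

\textup{(b)} If $j(y) \neq 0, 1728, \infty$ and $\varrho = \min(1,|j(y)|,|j(y)-1728|)$, then
\[ \lim_{z \to y} \big(g(y,z) + \log|j(z)-j(y)|\big) \geq \log \varrho - C. \]

\textup{(c)} Each component of $\{|j| > 2000\}$ is a disc containing one cusp $c$. If $j$ has ramification index $e$ at $c$, then $e\, g(c,z) \geq \log|j(z)| - C$ on this disc.
\end{lemma}

\begin{proof}
(a) Work on one component. Let $R$ be the operator on $L^2(j^*\nu)$ sending $\phi$ to the solution $u$ of $-dd^c u + u\, j^*\nu = \phi\, j^*\nu$. It is self-adjoint and positive, and it fixes the constants. By the maximum principle the kernel $R_k(y,z)$ of $R^k$ is nonnegative.

The function $|j'(\tau)| \operatorname{Im}\tau/(1+|j(\tau)|^2)$ is bounded on $\mathbb{H}$, so $j^*\nu$ is at most $C$ times the hyperbolic measure. Selberg's bound $\lambda_1 \geq 3/16$ for congruence subgroups \cite{Se65} therefore gives $\int |u|^2 j^*\nu \ll \int |\nabla u|^2$ whenever $\int u\, j^*\nu = 0$. So on the orthogonal complement of the constants, $R$ has norm at most an absolute constant $\kappa < 1$, and $g = \sum_{k \geq 1} (R_k - \mu_0^{-1})$.

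Summing $R_2(y,\cdot)$ over a fiber of $j$ gives the corresponding kernel on $\PP^1(\C)$, which is bounded. Hence $\|R_1(y,\cdot)\|^2 = R_2(y,y) \ll 1$, and so $|R_k - \mu_0^{-1}| \ll \kappa^k$ for $k \geq 2$. Use this for $k > C\log \mu_0$, and use $R_k \geq 0$ for smaller $k$. Since $\log \mu_0 \ll \log n$, we get (a).

(b) A neighborhood of $y$ maps isomorphically to the disc of radius $\varrho$ about $j(y)$. There $g(y,\cdot) + \log|j-j(y)| - \frac{1}{2\mu_0}\log(1+|j|^2)$ is harmonic, and its last term varies by $O(1)$. Apply (a) and the minimum principle.

(c) Argue likewise with $e\,g(c,\cdot) - \log|j| - \frac{e}{2\mu_0}\log(1+|j|^{-2})$, noting that $e \leq N$ and $N \log n \ll \mu_0$.
\end{proof}

Put $M = 12N$. Let $\XX$ and $\XX(M)$ be the normalizations of $\PP^1_{\Z}$ in $X$ and in the curve of full level $M$. We use the following results of Katz and Mazur \cite[\S\S 5.1, 10.9, 12.4, 13.7]{KM85}. The scheme $\XX(M)$ is regular, and its cusps are disjoint sections over $\Z[\zeta_M]$. Both schemes are smooth over $\Z[1/M]$. If $p^k \parallel M$ with $k \geq 1$, the fiber of $\XX(M)$ at a prime of $\Z[\zeta_M]$ above $p$ is reduced. It has $t = p^{k-1}(p+1)$ components, permuted transitively by $\SL_2(\Z/M\Z)$, and each passes through all
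\[ s_0 = \tfrac{p-1}{24}\, \#\SL_2(\Z/Mp^{-k}\Z) \]
geometric supersingular points of the fiber.

Since $\XX$ is a quotient of $\XX(M)$ by a finite group, its divisors are $\Q$-Cartier and distinct cusps have disjoint closures. We write $\overline{y}$ for the closure of $y$ in $\XX$.

\begin{lemma}
\label{VERTICAL}
For each closed point $y$ of $X$ there is a vertical $\Q$-divisor $V_y$ on $\XX$ such that $\overline{y} + V_y - \frac{\deg y}{\mu} j^*\overline{\infty}$ has degree $0$ on every vertical curve, $V_y \cdot j^*\overline{\infty} = 0$, and
\[ V_y \geq -8\, \frac{\deg y}{\mu} \dv(M). \]
\end{lemma}

\begin{proof}
Let $D$ be the pullback of $\overline{y}$ to $\XX(M)$. Imposing the first two conditions in each fiber over $\Z[\zeta_M]$ determines a unique vertical $\Q$-divisor $V$, supported above $M$. By uniqueness it descends to $\XX$.

In a fiber as above, write $V = \sum v_i Z_i$. As $j^*\overline{\infty}$ has the same degree on each component $Z_i$, the conditions say that $\sum v_i = 0$ and $(D+V) \cdot Z_i = b/t$, where $b = \frac{\deg y}{2\mu}\#\SL_2(\Z/M\Z)$ and degrees are taken over the residue field. If $v_i$ is the smallest coefficient, then
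\[ \frac{b}{t} \geq V \cdot Z_i = \sum_{l \neq i} (v_l - v_i)\, Z_l \cdot Z_i \geq s_0 \sum_l (v_l - v_i) = -s_0 t v_i. \]
Each $Z_i$ has multiplicity $\varphi(p^k)$ in $\dv(p)$, and
\[ \frac{b}{s_0 t^2 \varphi(p^k)} = \frac{\deg y}{\mu} \cdot \frac{12p}{p^2-1} \leq 8\,\frac{\deg y}{\mu}. \qedhere \]
\end{proof}

Metrize $\OO(\overline{y})$ by $-\log\|1\| = g_y = \sum_{y' \in y(\C)} g(y',\cdot)$, and let $I(y,z)$ be its arithmetic degree on $\overline{z}$. For $y \neq z$,
\begin{equation}
\label{IYZ}
I(y,z) = \overline{y} \cdot \overline{z} + \sum_{y' \in y(\C),\ z' \in z(\C)} g(y',z'),
\end{equation}
where $\overline{y} \cdot \overline{z}$ is a sum over primes $p$ of nonnegative multiples of $\log p$.

Let $\widehat{y} = (\overline{y} + V_y, g_y)$, and let $\mathcal{L}$ be $j^*\OO(1)$ with the Fubini--Study metric. The Faltings--Hriljac theorem \cite{Fa84,Hr85}, applied on a resolution of $\XX$, says that
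\[ \langle y,z \rangle = -\Big(\widehat{y} - \frac{\deg y}{\mu}\mathcal{L}\Big) \cdot \Big(\widehat{z} - \frac{\deg z}{\mu}\mathcal{L}\Big). \]
Our normalizations give $\widehat{y} \cdot \widehat{z} = I(y,z) + V_y \cdot \overline{z}$ and $\widehat{y} \cdot \mathcal{L} = (h(y) + O(1))\deg y$, while $\mathcal{L}^2 = \mu/2$. By Lemma \ref{VERTICAL}, for all closed points $y,z$,
\begin{equation}
\label{FH}
\langle y,z \rangle \leq -I(y,z) + \frac{\deg y \deg z}{\mu}\big(h(y) + h(z) + C \log n\big).
\end{equation}
If $y \neq z$, Lemma \ref{GREEN}(a) allows us to replace $I(y,z)$ here by $\overline{y} \cdot \overline{z}$, since only $\deg y \deg z/\varphi(a)$ of the pairs $(y',z')$ lie on a common component.

\subsection{Upper Bound for the N\'eron--Tate Height}

\begin{thm}
\label{UPPER}
Let $x$ be a noncuspidal, non-CM closed point of degree $d_0 \leq n$. Then
\[ \langle x,x \rangle \leq d_0 \big(\log n - \log \rd(\Q(x)) + C(h(x)+1)\big). \]
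\end{thm}

\begin{proof}
\textbf{Step 1}: We claim that at the generic point of any vertical curve, say in characteristic $p$, the different of $\XX \to \PP^1_{\Z}$ divides $n$.

Let $\OO$ be the completed strict henselization of $\Z[j]_{(p)}$, with fraction field $\mathcal{K}$. Since $j(j-1728)$ is a unit, there is an elliptic curve $E_{/\OO}$ with invariant $j$. It suffices to bound the different of $\mathcal{K}(\iota(G))/\mathcal{K}$ for each $\iota$. The prime-to-$p$ torsion of $E$ is $\mathcal{K}$-rational. The reduction is ordinary, so $E[p^{\infty}]$ is an extension of $\Q_p/\Z_p$ by $\boldsymbol{\mu}_{p^{\infty}}$.

Let the $p$-part of $\iota(G)$ meet $\boldsymbol{\mu}_{p^{\infty}}$ in $\boldsymbol{\mu}_e$, and let the point $P$ generate the quotient, of order $w$. Then $ew \mid n$ and $wP \in \boldsymbol{\mu}_e$. Over $\OO[\zeta_e]$, the points $P'$ in the connected component of $P$ with $wP' = wP$ form a $\boldsymbol{\mu}_w$-torsor. Hence $\mathcal{K}(\iota(G)) = \mathcal{K}(\zeta_e, u^{1/w})$ for a unit $u$ of $\OO[\zeta_e]$. The different of this extension divides $ew$, proving the claim.

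\vskip 2pt
\noindent\textbf{Step 2}: Let $\widetilde{\XX}$ be the minimal resolution of $\XX$, and view $dj$ as a rational section of the dualizing sheaf $\omega$ of $\widetilde{\XX}/\Z$. Then
\begin{equation}
\label{CANON}
\dv(dj) \leq \dv(n) + j^*(\overline{0} + \overline{1728}).
\end{equation}
On horizontal curves this holds because $j$ is unramified away from $0,1728,\infty$. On nonexceptional vertical curves it is Step 1. The left side minus the right side has nonnegative degree on each exceptional curve, by minimality. Negative definiteness of the exceptional intersection matrix then gives \eqref{CANON} on these curves too.

\vskip 2pt
\noindent\textbf{Step 3}: The closure $\widetilde{x}$ of $x$ in $\widetilde{\XX}$ is the spectrum of an order $\mathcal{R}$ in $\Q(x)$. The pullback of $\overline{x}$ is $\widetilde{x}$ plus an effective vertical divisor, so $I(x,x) \geq \widehat{\deg}\, \OO(\widetilde{x})|_{\widetilde{x}}$. Metrize $\omega|_{\widetilde{x}}$ by $\|dj\| = 1$. By \eqref{CANON},
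\[ \widehat{\deg}\, \omega|_{\widetilde{x}} \leq d_0(\log n + 2h(x) + C). \]
Adjunction identifies $(\omega \otimes \OO(\widetilde{x}))|_{\widetilde{x}}$ with $\operatorname{Hom}(\mathcal{R},\Z)$. The trace generates a submodule of index $|\operatorname{disc} \mathcal{R}|$, and at $x' \in x(\C)$ it corresponds to $dj/(j-j(x'))$. Therefore
\[ \widehat{\deg}\,(\omega \otimes \OO(\widetilde{x}))|_{\widetilde{x}} = \log|\operatorname{disc} \mathcal{R}| + \sum_{x' \in x(\C)} \lim_{z \to x'} \big(g_x(z) + \log|j(z) - j(x')|\big). \]
The first term is at least $d_0 \log \rd(\Q(x))$. Since $d_0 \log n \ll \mu$, Lemma \ref{GREEN}(a),(b) and the product formula show that the sum is at least $-d_0(2h(x)+C)$. Subtracting, we get
\[ I(x,x) \geq d_0\big(\log \rd(\Q(x)) - \log n - 4h(x) - C\big). \]
Now apply \eqref{FH}.
\end{proof}

\subsection{Lower Bound for the N\'eron--Tate Height}

\begin{thm}
\label{LOWER}
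Let $x$ be a noncuspidal, non-CM closed point of degree $d_0 \leq n$. Then
\[ \langle x,x \rangle \geq d_0 \log n - C d_0 \Big(h(x) + \frac{d_0}{n}\log n + (\log\log n)^3\Big). \]
\end{thm}
\noindent
Write $T_m x = r(m) x + D_m$, where $D_m$ is effective and does not contain $x$. The absence of CM makes the multiplicities $r(m)$ small. To see this we use isogeny trees, as Elkies does in \cite{El04}.

\begin{lemma}
\label{TREES}
There is a set $S$ of $O(\log^2 n)$ primes such that $r(p) = 0$ for all primes $p \leq n$ outside $S$. Moreover,
\[ \sum_{m \leq n^2} \frac{r(m) \log 2m}{m} \ll (\log\log n)^3. \]
\end{lemma}

\begin{proof}
Let $j_0$ be the $j$-invariant of a geometric point of $x$, and let $\mathcal{I}$ be its geometric isogeny class. As there is no CM, two members of $\mathcal{I}$ are joined by a cyclic isogeny that is unique up to sign. The set $\mathcal{I}$ is the restricted product of the vertex sets of $(p+1)$-regular trees $\mathcal{T}_p$, the distance in $\mathcal{T}_p$ being $\ord_p$ of the degree of this isogeny. The stabilizer $\mathcal{G}$ of $\mathcal{I}$ in $\Gal(\overline{\Q}/\Q)$ acts isometrically on each tree, and transitively on the conjugates of $j_0$ in $\mathcal{I}$. Let $\rho(m)$ count the conjugates that are cyclically $m$-isogenous to $j_0$. Then $r(m) \leq \sum_{k^2 \mid m} \rho(m/k^2)$.

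Let $S$ consist of the primes dividing some $m \leq n^2$ with $\rho(m) > 0$. For $\Sigma \subset S$, let $\mathcal{G}_{\Sigma}$ be the subgroup fixing the image of $j_0$ in $\mathcal{T}_p$ for all $p \notin \Sigma$. Then $[\mathcal{G}:\mathcal{G}_{\varnothing}] \leq d_0$. If $\Sigma \neq S$, we can strictly enlarge $\mathcal{G}_{\Sigma}$ by adding to $\Sigma$ the prime factors of one such $m$. This can be done at most $\log_2 d_0$ times, so $\#S \ll \log^2 n$. The first assertion follows.

The orbit of $j_0$ in $\mathcal{T}_p$ is finite, so it lies on a sphere about its center, which is a vertex or the midpoint of an edge. A geodesic of length $k$ between two points of this sphere runs toward the center for half its length and then away from it. So at most $p^{\lfloor k/2 \rfloor}$ points of the orbit are at distance $k$ from $j_0$, whence $\rho(m) \leq \prod_{p^k \parallel m} p^{\lfloor k/2 \rfloor}$. By Mertens' estimates, the sum in the lemma is
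\[ \ll \prod_{p \in S}\Big(1 + \frac{2}{p-1}\Big) \cdot \Big(1 + \sum_{p \in S}\frac{\log p}{p}\Big) \ll (\log\log n)^3. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOWER}]
Put $\alpha_m = \langle x, T_m x \rangle$. We have $\alpha_1 \geq 0$, and we may assume $\alpha_1 \leq d_0 \log n$. An isogeny of degree $m$ changes $h(j)$ by $O(\log 2m)$ \cite{Paz19}. So \eqref{FH} and the remark after it give
\[ \alpha_m \leq r(m)\alpha_1 - \overline{x} \cdot \overline{D}_m + \varepsilon_m, \qquad \varepsilon_m = C\,\frac{d_0^2\, \sigma(m)}{\mu}\,(h(x) + \log mn)\, \mathbf{1}_{(m,a)=1}. \]
Apply Theorem \ref{RELATION} with $\beta_m = r(m)\alpha_1 + \varepsilon_m$. Writing $W = \sum r(m)\xi^m/m$, we obtain
\begin{equation}
\label{MASTER}
\sum_m \frac{\xi^m}{m}\, \overline{x} \cdot \overline{D}_m \leq \alpha_1 W + \frac{\alpha_1}{n}\sum_m r(m)\xi^m + \sum_m \Big(\frac1m + \frac1n\Big)\varepsilon_m \xi^m.
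\end{equation}

We first bound the two sums on the right. Since $r(m) \leq \sigma(m)$, we have $\sum_{m > n^2} r(m)\xi^m \ll 1$. Also $\xi^m (\log n)/n \ll (\log 2m)/m$ for all $m$. By Lemma \ref{TREES}, the second term on the right is $\ll d_0(\log\log n)^3$. Next, for $Y \geq n \geq a^2$,
\[ \sum_{\substack{m \leq Y \\ (m,a) = 1}} \frac{\sigma(m)}{m} \leq \sum_{k \leq Y/a} \frac{2Y\varphi(a)}{ak^2} + \sum_{k > Y/a} \frac{Y}{k^2} \ll Y\frac{\varphi(a)}{a}. \]
Summing over dyadic ranges and using \eqref{MU}, we find that the third term is $\ll d_0^2(h(x) + \log n)/n$.

Now we bound the left side from below. Let $p \leq n$ be a prime with $p \notin S$ and $p \nmid M$, so that $T_p x$ does not contain $x$. The fiber $x_p$ of $\overline{x}$ at $p$ is a divisor defined over $\mathbb{F}_p$, so $\mathrm{Fr}_* x_p = x_p$. By \eqref{ES}, the scheme $\overline{x} \cap \overline{T_p x}$ contains $x_p$, whose coordinate ring has $p^{d_0}$ elements. Thus $p$ contributes at least $d_0 \log p$ to $\overline{x} \cdot \overline{T_p x}$.

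If also $p \nmid m$, then $T_{mp} = T_pT_m$ gives $D_{mp} \geq r(m)T_p x$. So $p$ contributes at least $r(m)d_0 \log p$ to $\overline{x} \cdot \overline{D}_{mp}$. Contributions from different primes add, and hence the left side of \eqref{MASTER} is at least
\[ d_0 \sum_m \frac{r(m)}{m} \sum_{\substack{p \leq n/m \\ p \notin S,\ p \nmid mM}} \frac{\log p}{p}\, \xi^{mp}. \]
The inner sum is at least $\log(n/m) - C\log\log n$. This is trivial for $m > n$. For $m \leq n$ it follows from $\xi^{mp} \geq 1 - \pi mp/n$ and the estimates of Chebyshev and Mertens, as only $O(\log^2 n)$ primes are omitted. Being nonnegative, the inner sum is also at least $\xi^m$ times this bound. By Lemma \ref{TREES}, the left side of \eqref{MASTER} is therefore at least
\[ d_0 W(\log n - C\log\log n) - Cd_0(\log\log n)^3. \]
Dividing \eqref{MASTER} by $W \geq \xi \gg 1$ finishes the proof.
\end{proof}

\subsection{Bounding the Height of the $j$-Invariant}
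\label{sec:runge}

\begin{prop}
\label{RUNGE}
There is an absolute, effective $C_0$ with the following property. Let $x$ be a noncuspidal closed point of degree $d_0$, and let $s$ be the number of primes of $\Q(x)$ at which $j(x)$ has a pole of order divisible by $N$. Suppose that
\begin{enumerate}
\item[(a)] $j(x)$ is integral and $n \geq C_0 d_0$, or
\item[(b)] $n \geq C_0(d_0+s)\log\log n$.
\end{enumerate}
Then $h(x) \ll 1 + \frac{d_0}{n}\log n$ and $n \ll d_0 \log n$.
\end{prop}

\begin{proof}
\textbf{Step 1}: For a closed cusp $c$, let $e_c$ be the ramification index of $j$, and put $\theta_c = e_c \deg c/\mu$. Then $\sum \theta_c = 1$. The cusp is given by an embedding $\iota$ of $G$ in the Tate curve $\mathbb{G}_m/q^{\Z}$. As $N \geq 5$, the index $e_c$ is the order $w$ of the image of $\iota(G)$ under the valuation map to $\Q/\Z$, and $w \mid N$. The group $\iota(G)$ is generated by $\boldsymbol{\mu}_{n/w}$ and a $w$th root of an element of $q\boldsymbol{\mu}_{n/w}$. So $e_c \deg c \leq w\varphi(n/w) \leq n\varphi(a)/a$. Moreover, $w = N$ for a proportion at least $\varphi(N)/N$ of all $\iota$. Thus
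\begin{equation}
\label{THETA}
\theta_c \ll \frac1n, \qquad \sum_{e_c = N} \theta_c \geq \frac{\varphi(N)}{N} \gg \frac{1}{\log\log n}.
\end{equation}

Let $C_1 \geq \log 2000$ be admissible in Lemma \ref{GREEN}(c). For a prime $v$ of $\Q(x)$, of norm $|v|$, put $\ell_v = -\ord_v j(x) \cdot \log|v|$. For an embedding $v\colon \Q(x) \to \C$, put $\ell_v = \log|v(j(x))| - C_1$. Call $v$ a \emph{pole} if $\ell_v > 0$. Then $\sum_{\text{poles}} \ell_v \geq d_0(h(x) - C_1)$.

Each pole $v$ determines a closed cusp $c(v)$: the one whose closure meets $\overline{x}$ at $v$, or the one given by Lemma \ref{GREEN}(c). Since $j^*\overline{\infty} = \sum e_c \overline{c}$ with disjoint $\overline{c}$, the number $e_c\, \overline{x} \cdot \overline{c}$ is the sum of $\ell_v$ over the finite poles with $c(v) = c$. Now $\langle x,c \rangle = 0$, so \eqref{IYZ}, \eqref{FH} and Lemma \ref{GREEN}(a),(c) give
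\begin{equation}
\label{CUSP}
\sum_{c(v) = c} \ell_v \leq \theta_c d_0 (h(x) + C\log n).
\end{equation}
In particular, every pole satisfies
\begin{equation}
\label{ONEPOLE}
\ell_v \ll \frac{d_0}{n}(h(x) + \log n).
\end{equation}

\vskip 2pt
\noindent\textbf{Step 2}: We show that the sum of $\ell_v$ over the finite poles is at most $d_0$. In case (a) there are none, so assume (b).

Let $v$ be a finite pole and $w = e_{c(v)}$. Over the completion $\Q(x)_v$, the curve attached to $x$ is a Tate curve or a nontrivial quadratic twist of one. In the first case $w \mid \ord_v j(x)$. In the second $w \leq 2$, because Galois acts on valuations through the twisting character. In both cases an extension of $\Q(x)_v$ of degree at most $2$ contains $\boldsymbol{\mu}_{n/w}$.

It follows that at most $d_0+s$ cusps with $e_c = N$ are of the form $c(v)$. By \eqref{THETA}, if $C_0$ is large, the cusps not of this form have total weight $\theta \gg 1/\log\log n$. Summing \eqref{CUSP} over the remaining cusps gives $h(x) - C_1 \leq (1-\theta)(h(x) + C\log n)$, so $h(x) \ll \log n \log\log n$. For large $C_0$, \eqref{ONEPOLE} now gives $\ell_v \leq \frac{1}{10}\log n$.

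So at a finite pole $v$, of residue characteristic $p$, both $w$ and $|v|$ are at most $e^{\ell_v} \leq n^{1/10}$. The prime-to-$p$ part of $n/w$ is at most $|v|^2$, so its $p$-part is at least $n^{7/10}$. This can hold for only one $p$, and it implies $[\Q(x)_v:\Q_p] \geq n^{7/10}/4 \geq \ell_v$. Summing over the poles above $p$ proves the claim.

\vskip 2pt
\noindent\textbf{Step 3}: By Step 2 and \eqref{ONEPOLE} at the infinite poles, $h(x) \ll 1 + \frac{d_0}{n}(h(x) + \log n)$. For large $C_0$ this gives the first assertion. If $j(x)$ is integral, the second assertion follows from Theorem \ref{HS}. Otherwise some $\ell_v$ is at least $\log 2$, and it follows from \eqref{ONEPOLE}.
\end{proof}

\subsection{Proofs of Theorems \ref{MAIN} and \ref{LINEAR} and Corollary \ref{ABELIAN}}
\label{sec:end}

By Theorem \ref{CP} we may assume that $E$ has no CM. Write $E(F)[\tors] \cong \Z/a\Z \times \Z/N\Z$ with $a \mid N$, and put $n = aN$. We may assume $n \geq \max(d,25)$, so that $N \geq \max(\sqrt{d},5)$. Then $E$ and its torsion points define a closed point $x$ of $X$ with $\Q(x) = F_0$, of degree $d_0 \leq d$.

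If (i) fails, then $s \leq d$ in Proposition \ref{RUNGE}, so hypothesis (b) holds unless $n \ll d\log\log d$. If $j(E)$ is integral, hypothesis (a) holds unless $n \ll d$. In proving each of our results we may therefore assume that the proposition applies. It gives
\begin{equation}
\label{CRUDE}
\log n \ll \log d, \qquad d \leq n \ll d_0 \log d.
\end{equation}
Comparing Theorems \ref{UPPER} and \ref{LOWER}, and then inserting the bound for $h(x)$, we get
\begin{equation}
\label{FINAL}
\log \rd(F_0) \ll h(x) + \frac{d_0}{n}\log n + (\log\log n)^3 \ll \frac{d}{n}\log d + (\log\log d)^3.
\end{equation}
If $\log \rd(F_0) \geq C(\log\log d)^3$ with $C$ large, the last term can be absorbed, and
\[ n \ll \frac{d \log d}{\log \rd(F_0)}. \]
This proves Theorem \ref{LINEAR}. If (ii) fails and $d$ is large, the same inequality gives $n \ll d\log\log d$. For bounded $d$, \eqref{CRUDE} bounds $n$. This proves Theorem \ref{MAIN}.

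For Corollary \ref{ABELIAN}, \eqref{CRUDE} allows us to assume that $d$ is large in terms of $K$ and $\epsilon$. Let $L_0 = L \cap F_0K$. Since $L/K$ is Galois, $[L:L_0] \leq [F:F_0] \ll \log d$, and so $[L_0:K] \geq d^{\epsilon/2}$. The field $K$ has $O_K(Y^2)$ ray class characters whose conductor has norm at most $Y$. Hence at least half of the characters of $\Gal(L_0/K)$ have conductor of norm $\gg_K [L_0:K]^{1/2}$. The conductor-discriminant formula gives
\[ \rd(F_0)\rd(K) \geq \rd(F_0K) \geq \rd(L_0) \gg_K [L_0:K]^{1/(4[K:\Q])}. \]
Thus $\log \rd(F_0) \gg_{K,\epsilon} \log d$, and \eqref{FINAL} yields $n \ll_{K,\epsilon} d$. \qed

\end{document}
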